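# The exact speed of information in sparse mobile networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents perform independent random walks on a grid and pass on a rumor whenever they are within distance $r$. Pettarin, Pietracaprina, Pucci and Upfal determined the broadcast time up to polylogarithmic factors. We determine it asymptotically, including the leading constant, in every dimension $d\ge2$ and for every radius that is small compared with the percolation radius. We also find its exact order in the rest of the subcritical phase. The underlying result is that at low density the rumor fills a Euclidean ball growing at an explicit Fisher–KPP speed. This holds even when informed and uninformed agents move at different rates, so that the process is not monotone. It identifies the low-density limit of the Kesten–Sidoravicius shape. The method also answers a question of Fukushima and Kubota on the frog model.

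## 1. Introduction

### The model

Fix $d\ge2$ and an $\ell^p$ norm $\|\cdot\|$. The Euclidean norm is $|\cdot|$. Particles move on $V=\mathbb Z^d$ or on the box $V=\{1,\dots,m\}^d$, where steps out of the box are suppressed.

Uninformed particles perform independent *S-walks* and informed particles perform independent *I-walks*. Either both are discrete-time lazy simple random walks, with holding probabilities in $(0,1)$, or both are continuous-time simple random walks with positive rates. Their variances per coordinate and unit time are $\sigma_S^2$ and $\sigma_I^2$.

Two particles *meet* when their $\|\cdot\|$-distance is at most $r\ge0$. A particle that meets an informed particle becomes informed, and can pass the rumor on at the same instant. Initially only a source at a site $o$ is informed. In the box, the *broadcast time* $T_B$ is the time at which all particles are informed.

### Previous results

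For $k$ agents on the planar grid with $n$ nodes, Pettarin, Pietracaprina, Pucci and Upfal [16] proved $T_B=\tilde O(n/\sqrt k)$. They proved $T_B=\Omega(n/(\sqrt k\log^2n))$ for $r\le\sqrt{n/(64e^6k)}$. Lam, Liu, Mitzenmacher, Sun and Wang [11] obtained $T_B=\tilde\Theta(m^{d/2+1}/\sqrt k)$ for $d\ge3$, $r=1$ and $k\ge Cm^{d-2}\log^2m$, and showed that the behavior changes below $k\approx m^{d-2}$. At a fixed density, Gracar and Stauffer [7] found the order of $T_B$ on the torus.

On $\mathbb Z^d$ with equal walks, Kesten and Sidoravicius proved linear growth [9] and the existence of a limit shape [10], which their proof does not identify. For unequal walks, Dauvergne and Sly [4] proved linear growth with an unspecified constant.

In the frog model, uninformed particles do not move. Fukushima and Kubota [6] recently found the low-density size of its limit shape up to constant factors. They asked whether the rescaled shape converges to a Euclidean ball [6, §1.4].

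For Brownian particles, broadcast takes polylogarithmic time above the percolation threshold [15]. Below the threshold the rumor has finite speed [8, 17].

### New results

Let $\rho$ be the mean number of particles per site, and put $\alpha=\rho(r+1)^d$. Let $Z$ be the difference of an independent I-walk and S-walk on $\mathbb Z^d$, and let $\mathsf B=\{x\in\mathbb Z^d:\|x\|\le r\}$. Set
$$W(t)=\mathbb E\Big|\bigcup_{s\le t}(Z_s+\mathsf B)\Big|,\qquad \operatorname{cap}(r)=\lim_{t\to\infty}\frac{W(t)}t .$$
Define an encounter rate $\beta$ and a speed $v$ by
$$\beta=\begin{cases}\dfrac{2\pi(\sigma_I^2+\sigma_S^2)\rho}{\log(1/\alpha)},&d=2,\\[2mm] \rho\operatorname{cap}(r),&d\ge3,\end{cases}\qquad\qquad v=\sigma_I\sqrt{2\beta}.$$
Let $\alpha_c$ be the critical intensity of continuum percolation in $\mathbb R^d$, with points joined at $\|\cdot\|$-distance at most 1.

**Theorem 1 (broadcast time).** Let the two walks be equal. Place $k$ agents, including the source, independently and uniformly in the box with $n=m^d$ sites, and put $\rho=k/n$. There is a constant $C_*$ such that the following holds along every sequence with $k\to\infty$ and
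$$\frac{k}{(\log k)^{C_*}}\ge\begin{cases}\log n,&d=2,\\ (m/(r+1))^{d-2},&d\ge3.\end{cases}\tag{1}$$

(a) If $\alpha\to0$, then $vT_B/D\to1$ in probability, where $D$ is the Euclidean distance from $o$ to the farthest corner.

(b) If $\rho\to0$ and $\alpha\to\alpha_*\in(0,\alpha_c)$, then $T_B=\Theta(mr)$ with probability tending to one. The constants depend on $\alpha_*$.

In the model of [16], $\sigma_I^2=\sigma_S^2=2/5$. Thus, whenever $k\ge(\log n)^{1.01}$ and $k(r+1)^2=o(n)$,
$$T_B=(1+o(1))\,\frac{5D}{4}\sqrt{\frac{n}{2\pi k}\,\log\frac{n}{k(r+1)^2}}\qquad\text{in probability.}$$
So the broadcast time does depend on the radius, through a factor hidden by the logarithms in [16].

**Theorem 2 (speed for arbitrary mobilities).** Start from a Poisson field of density $\rho$ on $\mathbb Z^d$ and a source at $0$. For every $\varepsilon>0$ there is $\alpha_0>0$ such that, if $\alpha\le\alpha_0$, then almost surely for all large $t$:

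- every particle within Euclidean distance $(1-\varepsilon)vt$ of $0$ at time $t$ is informed;
- no informed particle has been farther than $(1+\varepsilon)vt$ from $0$ by time $t$.

Let $\gamma_d$ be the probability that simple random walk never returns to its starting point. For rate-one walks and $r=0$, it follows that the Kesten–Sidoravicius shape is asymptotic, as $\rho\to0$, to the Euclidean ball of radius
$$\sqrt{2\pi\rho/\log(1/\rho)}\quad(d=2),\qquad 2\sqrt{\gamma_d\rho/d}\quad(d\ge3).$$
For unequal walks, Theorem 2 makes the inner and outer speeds agree to first order. It does not assert that a limit shape exists at fixed density.

**Theorem 3 (frog model).** Let $\mathcal B_\rho$ be the limit shape of the discrete-time frog model with Bernoulli($\rho$) initial configuration. As $\rho\to0$, $\mathcal B_\rho/v_\rho$ converges to the Euclidean unit ball in Hausdorff distance, where
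$$v_\rho=\sqrt{\pi\rho/\log(1/\rho)}\quad(d=2),\qquad v_\rho=\sqrt{2\gamma_d\rho/d}\quad(d\ge3).$$

### Method

The number $v$ is the speed of branching Brownian motion with branching rate $\beta$. This comparison is the classical Fisher–KPP heuristic [13], and a branching limit for the frog model is suggested in [6]. Our upper bound on the speed sharpens the counting of infection chains in [9]. As in [4], we use that the uninformed particles remain conditionally Poisson.

The main difficulty is that the rumor depletes the population it needs in order to branch, and this depletion has long memory. The new observation is that *the leading particle almost always sees an undepleted population*. If many particles near its position had been informed, on any earlier time scale, one of them would have overtaken it. This argument needs neither monotonicity nor subadditivity of passage times.

## 2. Scaling and the encounter rate

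Constants $c,C$ depend only on $d$, the norm and the two walks. Sections 2–7 treat a Poisson population.

**Lifts.** The box is the quotient of $\mathbb Z^d$ by the group generated by the reflections in the hyperplanes $x_i\in\frac12+m\mathbb Z$. This group acts freely. Walks in the box are projections of walks on $\mathbb Z^d$, and distances in the box are minimal distances between lifts.

**Construction.** Let $\omega$ be a Poisson process of pairs $(y,\xi)$ with intensity
$$\mu=\rho\sum_{x\in V}P^S_x\otimes P^I_0 .$$
Here $y$ is an S-walk on $V$ and the *mark* $\xi$ is an I-walk on $\mathbb Z^d$. A particle follows $y$ until the time $\zeta$ at which it is informed. It then follows the projection of $y(\zeta)+\xi(\cdot-\zeta)$. Under $\mu$, the path $y$ is stationary and reversible.

**Units.** Put $\tau=1/\beta$ and $\ell=\sigma_I\sqrt\tau$. *From now on time is measured in units of $\tau$ and length in units of $\ell$.* The speed $v$ becomes $\sqrt2$. In discrete time we change $\tau$ by a factor $1+o(1)$ so that, as $\alpha\to0$, it is eventually divisible by every fixed integer. Put
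$$N=\rho\ell^d,\qquad L=m/\ell\quad(L=\infty\text{ on }\mathbb Z^d).$$
Let $B(x,R)$ be the set of sites of $V$ within Euclidean distance $R$ of $x$. Then $\rho|B(x,R)|\asymp NR^d$ for $1\le R\le L$.

We use the standard estimates (see [12]), for either walk:
$$p_t(x,x')\le C\ell^{-d}t^{-d/2},\qquad p_t(x,x')\ge c\ell^{-d}t^{-d/2}e^{-C|x-x'|^2/t},\tag{2}$$
$$\mathbb P\Big(\sup_{s\le t}|X_s-X_0|>a\sqrt t\Big)\le Ce^{-ca^2}.\tag{3}$$
The first holds for $t\le L^2$. The second holds for $t\ge1$ and $|x-x'|\le c\ell t$. The third holds for $a\sqrt t\le c\ell t$. Also, $\sup_{s\le t}|X_s-X_0|/\sqrt t$ has bounded exponential moments, uniformly in $t\ge1$.

For a path $X$ on $\mathbb Z^d$, let $A_s(X)$ be the $\mu$-mass, computed on $\mathbb Z^d$, of the paths that meet $X$ during $[0,s]$. It is subadditive in the time interval. It also bounds the mass of the paths in the box that meet the projection of $X$. Indeed, such a path has a reflected copy of its lift that meets $X$, and the reflected copies of $V$ partition $\mathbb Z^d$.

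Write $A_s=A_s(\xi)$ for an I-walk $\xi$. Then $\mathbb EA_s=\rho W(s\tau)$.

**Lemma 1.** As $\alpha\to0$, we have $\ell/(r+1)\to\infty$, $N\to\infty$, and $\mathbb E|A_s-s|\to0$ for each fixed $s>0$. For all $s$, $\mathbb EA_s^2\le2(\mathbb EA_s)^2$. For $d\ge3$, $\operatorname{cap}(r)\asymp(r+1)^{d-2}$.

*Proof.* We first estimate $W(t)$, in the original units, as $t/(r+1)^2\to\infty$. Let $h_t(x)$ be the expected time that $x+Z$ spends in $\mathsf B$ during $[0,t]$. Sum over $x$ and apply the strong Markov property at the first visit to $\mathsf B$. This gives
$$W(t)\min_{\mathsf B}h_u\le|\mathsf B|(t+u+1),\qquad |\mathsf B|\,t\le W(t)\max_{\mathsf B}h_t .$$

Let $d=2$ and $\sigma^2=\sigma_I^2+\sigma_S^2$. The local limit theorem gives $h_t\sim|\mathsf B|\log(t/(r+1)^2)/(2\pi\sigma^2)$, uniformly on $\mathsf B$. Taking $u=\varepsilon t$ and then $\varepsilon\to0$ yields
$$W(t)\sim 2\pi\sigma^2t/\log(t/(r+1)^2).$$

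Let $d\ge3$. Now $h_t\asymp(r+1)^2$ on $\mathsf B$, so $W(t)\asymp t(r+1)^{d-2}$. Subadditivity gives $W(t)\ge t\operatorname{cap}(r)$. For the converse, take successive time windows of length $t$, separated by gaps of length $\varepsilon t$. The sets swept by $Z+\mathsf B$ in windows $i<j$ have expected intersection at most $CW(t)^2((j-i)\varepsilon t)^{-d/2}$. This is summable in $j-i$, so
$$(1+\varepsilon)t\operatorname{cap}(r)\ge W(t)\big(1-CW(t)(\varepsilon t)^{-d/2}\big)=(1-o(1))W(t).$$

It follows that $\tau/(r+1)^2\asymp\alpha^{-1}\log(1/\alpha)$ and $N\asymp\log(1/\alpha)$ for $d=2$. For $d\ge3$ these quantities have orders $\alpha^{-1}$ and $\alpha^{1-d/2}$. In both cases $\mathbb EA_s\to s$.

Let $U$ be the number of sites swept by time $t$. Order each pair of swept sites by hitting time, and apply the strong Markov property at the earlier one. This gives
$$\mathbb EU^2\le2(\mathbb EU)^2.\tag{4}$$
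For $t=s\tau$ we have $A_s=\rho\,\mathbb E(U\mid\xi)$, so the second moment bound follows from Jensen's inequality.

Finally, $A_s$ is at most a sum $\bar A$ of $j$ independent copies of $A_{s/j}$. We have $\mathbb E(\bar A-A_s)\to0$ and $\limsup\operatorname{Var}\bar A\le2s^2/j$. Since $j$ is arbitrary, $A_s\to s$ in $L^1$. ∎

We use one fact about branching Brownian motion (BBM) with binary branching at rate one, started at $0$. Its set of positions at time $T$, divided by $T$, converges in probability in Hausdorff distance to the ball of radius $\sqrt2$ [3].

## 3. The rumor is no faster than $v$

**Lemma 2.** Fix $\varepsilon>0$. If $\alpha$ is small, the probability that an informed particle leaves $B(o,(\sqrt2+2\varepsilon)t)$ by time $t$ is at most $C_\varepsilon e^{-\varepsilon t}$.

*Proof.* A *chain* is a sequence of distinct points $(y_1,\xi_1),\dots,(y_j,\xi_j)$ of $\omega$. Let $X_0$ be the path of the source and $t_0=0$. Let $t_i$ be the first time $\ge t_{i-1}$ at which $y_i$ meets $X_{i-1}$. Let $X_i$ be the path that starts from $y_i(t_i)$ at time $t_i$ and follows $\xi_i$. Every informed particle ends a chain in which the $t_i$ are the true transmission times.

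Lift the $X_i$ successively to $\mathbb Z^d$ so that each starts within the transmission radius of its predecessor. The increments of these lifts $\tilde X_i$ are independent I-walks. For a vector $\theta$ with $|\theta|\le\sqrt2$, put $\psi=\log\mathbb Ee^{\theta\cdot\xi(1)}=|\theta|^2/2+o(1)$. Give a chain the weight
$$\Phi=\exp\big(\theta\cdot(\tilde X_j(t_j)-o)-(\psi+1+\varepsilon)t_j\big)\mathbf 1_{t_j<\infty}.$$

Let $\mathbb E^\theta$ denote expectation after tilting $\xi$ by the martingale $e^{\theta\cdot\xi(s)-\psi s}$. Apply the Mecke formula, and integrate over $y_j$ and the increments of $\tilde X_{j-1}$. The mass of the paths $y_j$ with $t_j-t_{j-1}\le s$ is at most $A_s$. Integration by parts therefore shows that each link multiplies the expected total weight by at most
$$q=e^{o(1)}\int_0^\infty(1+\varepsilon)e^{-(1+\varepsilon)s}\,\mathbb E^\theta A_s\,ds .$$
The factor $e^{o(1)}$ accounts for the jump across the transmission radius.

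Fix a small $\eta>0$. On $[0,\eta]$ the tilting density is within $C\sqrt\eta$ of 1 in $L^2$. Lemma 1 and Cauchy–Schwarz give $\mathbb E^\theta A_\eta\le\eta(1+C\sqrt\eta)$ for small $\alpha$. By subadditivity, $\mathbb E^\theta A_s\le(s+\eta)(1+C\sqrt\eta)$ for all $s$. Choosing $\eta$ and then $\alpha$ small, we get $q\le1/(1+\varepsilon/2)$. Hence $\mathbb E\sum_{\rm chains}\Phi\le C_\varepsilon$.

Consider a chain with $t_j\le t$. By Doob's inequality, the conditional probability that $\theta\cdot(\tilde X_j-o)$ reaches $(\psi+1+2\varepsilon)t$ by time $t$ is at most $e^{-\varepsilon t}\Phi$. Sum over chains, and over a fine finite net of vectors with $|\theta|=\sqrt2$. ∎

The case $\theta=0$ shows that only finitely many particles lie on chains with $t_j\le t$. Running the dynamics on those particles constructs the process on $\mathbb Z^d$ up to time $t$.

## 4. The uninformed population

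For *any* path $y$, let $\zeta(y)$ be the first time at which it meets an informed particle. Put $\mathcal Z_t=\{(y,\xi):\zeta(y)<t\}$. From now on, the particles "informed at time $t$" are the source and the points of $\omega\cap\mathcal Z_t$. Let $\mathcal F_t$ record the source's walk up to time $t$ and, for these points, $y$ on $[0,t]$ and $\xi$ on $[0,t-\zeta]$.

**Lemma 3.** (a) Given $\mathcal F_t$, the informed particles continue as independent I-walks. The other particles form an independent Poisson process with intensity $\mu$ restricted to $\mathcal Z_t^c$.

(b) Let $s<t$, let $\Gamma$ be an $\mathcal F_s$-measurable set of marked paths, and put $\Gamma'=\Gamma\cap(\mathcal Z_t\setminus\mathcal Z_s)$. Then
$$\mathbb P\big(\mu(\Gamma')\ge K,\ |\omega\cap\Gamma'|<K/2\ \big|\ \mathcal F_s\big)\le e^{-K/8}.$$

*Proof.* Fix the source's walk. For a finite set $S$ of marked paths, let $\mathcal Z_t(S)$ be the set obtained by running the process with $S$ and the source alone. For $S\subset\omega$, we have $\omega\cap\mathcal Z_t=S$ exactly when $S\subset\mathcal Z_t(S)$ and $\omega\setminus S$ avoids $\mathcal Z_t(S)$. By the Mecke formula, the law of $\omega\cap\mathcal Z_t$ on sets of size $j$ is
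$$\mathbf 1\{S\subset\mathcal Z_t(S)\}\,e^{-\mu(\mathcal Z_t(S))}\,\mu^{\otimes j}(dS)/j!,$$
and given $S$ the remaining points are Poisson on $\mathcal Z_t(S)^c$. The displayed density depends only on the data recorded in $\mathcal F_t$. This proves (a).

For (b), condition also on $\omega\cap\mathcal Z_s$. The same formula describes the newly informed points, with $\mu$ restricted to $\mathcal Z_s^c$. Multiply this intensity by $e^{-1}$ on $\Gamma$. The resulting formula still has total mass at most one, which says that
$$\mathbb E\Big[\exp\big(-|\omega\cap\Gamma'|+(1-e^{-1})\mu(\Gamma')\big)\,\Big|\,\mathcal F_s\Big]\le1.$$
Now use Markov's inequality and $\frac12-e^{-1}>\frac18$. ∎

We measure depletion by
$$w_t(E)=\mu(\zeta<t,\ y(t)\in E),\qquad \operatorname{dep}_t(x)=\rho^{-1}\mu(\zeta<t-1,\ y(t)=x).$$
Suppose that $s\le t-1$, and that an S-walk from any point of $E$ lies in $E'$ after time $t-s$ with probability at least $1/2$. The Markov property of $\mu$ then gives
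$$w_s(E)\le2\rho|E'|\max_{E'}\operatorname{dep}_t.\tag{5}$$

Fix a target site $z$. Let $\Delta_t=\Delta_t(z)$ be the distance from $z$ to the nearest informed particle at time $t$, and let $x_t$ be the position of such a particle.

**Lemma 4 (progress without depletion).** Fix $\varepsilon>0$. For every large integer $T$ there are $\Lambda,\delta>0$ such that the following holds for small $\alpha$ and large $L$. For every integer $t$, on the event $\Delta_t\ge\Lambda$,
$$\mathbb P\Big(\Delta_{t+T}>\Delta_t-(\sqrt2-\varepsilon)T,\ \ \max_{B(x_t,\Lambda)}\operatorname{dep}_{t+T}\le\delta\ \Big|\ \mathcal F_t\Big)\le\varepsilon .$$

*Proof.* Cut $[t,t+T-1]$ into slices of length $\eta$, where $1/\eta$ is a large integer.

*An ideal process.* Start one particle at $x_t$, on the full lattice. Particles perform independent I-walks. At the end of each slice, each particle has an independent Poisson($\eta$) number of children at its position. As $\alpha\to0$ and then $\eta\to0$, this converges to BBM with no branching in the last unit of time.

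Thus for large $T$ there are $j_0,\Lambda_0$, independent of small $\eta$, such that with probability at least $1-\varepsilon/2$ the ideal process:

- has at most $j_0$ particles and stays within distance $\Lambda_0$ of $x_t$;
- has a particle at time $t+T$ displaced by at least $(\sqrt2-\varepsilon)T+2$ in the direction of $z-x_t$.

*Tracking real particles.* We couple the ideal process to a set of tracked informed particles, beginning with the one at $x_t$. We stop if the coupling fails, if the ideal process violates the first condition above, or if at the start $s$ of a slice
$$w_s(B(x_t,\Lambda_0+2))>\eta^{d+1}N.\tag{6}$$

Call a slice *separated* if, at its start, the tracked particles $X_i$ are more than $10\eta^{1/3}$ from each other and from the boundary. Call a path *calm* if it moves at most $\eta^{1/3}$ during the slice.

In a separated slice, let $\Gamma_i$ be the set of calm paths $y$ with $\zeta(y)\ge s$ that meet $X_i$ during $[s+\eta^2,s+\eta-\eta^2]$. Put $\Gamma_i=\emptyset$ if $X_i$ is not calm or the slice is not separated. The particles with paths in $\Gamma_i$ are the *children* of $X_i$, and are tracked from time $s+\eta$ on. Each of them is informed during the slice, either by $X_i$ or earlier by some other particle. It does not matter which.

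The sets $\Gamma_i$ are disjoint. By Lemma 3(a), given $\mathcal F_s$ and the paths $X_i$, the numbers of children are independent Poisson variables with means $\mu(\Gamma_i)$. We claim that in a separated slice where (6) does not hold, for small $\alpha$,
$$\mathbb E\big(|\mu(\Gamma_i)-\eta|\ \big|\ \mathcal F_s\big)\le C\eta^2.\tag{7}$$

The paths involved do not reach the boundary. So $\mu(\Gamma_i)$ is obtained from $A_\eta(X_i)$, which tends to $\eta$ in $L^1$, by three deletions.

1. Meetings in the two end intervals have expected mass at most $2\mathbb EA_{\eta^2}\le C\eta^2$.
2. Requiring calmness removes expected mass at most $C\eta\exp(-c\eta^{-1/3})$, by (3), (4) and Cauchy–Schwarz.
3. By (2), an S-walk from any given site meets $X_i$ during $[s+\eta^2,s+\eta]$ with probability at most $C\eta^{-d}\ell^{-d}W(\eta\tau)\le C\eta^{1-d}/N$. Since (6) does not hold, requiring $\zeta\ge s$ removes expected mass at most $C\eta^2$.

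This proves (7). Poisson laws with means $a,a'$ are within $|a-a'|$ in total variation. We can therefore match the numbers of children with the ideal ones, using the same walk increments, except with probability $Cj_0\eta^2$. With the same error, the marks of all children are calm. Each child then ends the slice within $6\eta^{1/3}$ of its parent, and we lift it next to its parent's lift. We declare failure if a child is farther away.

In a slice that is not separated, the coupling fails with probability at most $j_0\eta$. A time $u$ after a particle is first tracked, it is within $10\eta^{1/3}$ of the boundary, or of a given older particle, with probability at most $C\eta^{1/3}/\sqrt u$. So such slices have expected total duration at most $Cj_0^2\eta^{1/3}\sqrt T$.

The total failure probability is at most $Cj_0T\eta+Cj_0^3\eta^{1/3}\sqrt T$. Fix $\eta$ so that this is below $\varepsilon/2$ and $6j_0\eta^{1/3}\le1$.

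*Conclusion.* With probability at least $1-\varepsilon$, either (6) occurs, or a lifted informed particle ends within distance 1 of the advanced ideal particle. In the second case $\Delta_{t+T}\le\Delta_t-(\sqrt2-\varepsilon)T$, provided $\Delta_t\ge\Lambda\ge(\Lambda_0+1)^2$. If $\Lambda$ is large and then $\delta$ is small, (5) shows that (6) forces $\operatorname{dep}_{t+T}>\delta$ somewhere in $B(x_t,\Lambda)$. ∎

## 5. Depletion pushes the front forward

Fix a small $\varepsilon>0$ and an integer time horizon $J$ with
$$(\log N)^{50d}\le J\le L^2,\qquad\text{and put}\quad R=\lceil J^{1/(20d)}\rceil.\tag{8}$$
Both $J$ and $L$ tend to infinity as $\alpha\to0$. Call an event *negligible* if its probability is at most $\exp(-J^c)$ whenever $\alpha\le\alpha_0(\varepsilon)$. A union of polynomially many such events is negligible. The next three sections prove the following.

**Proposition 5.** (i) For each $z\in B(o,2J)$, outside a negligible event,
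$$\Delta_t(z)\le\big(|z-o|-(\sqrt2-7\varepsilon)t\big)^++4R\qquad\text{for all integers }t\le J.$$

(ii) Let $b$ be an independent S-walk started in $B(o,(\sqrt2-10\varepsilon)J)$. The event that $b$ meets no informed particle before time $J$ is negligible.

A *dyadic interval* is $I=[s,s+u)$, where $u\in\{1,2,4,\dots\}$ and $s\ge0$ is a multiple of $u$. For an integer $t\le J$, let $\mathcal W(t)$ consist of the maximal dyadic intervals with $s+2u\le t$. They partition $[0,t-1)$. Each satisfies $s+2u\le t<s+4u$, so there are at most two of each length.

Let $\chi>0$ be a small constant, fixed in Lemma 7 independently of $\varepsilon$. Let $G$ be a large constant, to be chosen depending on $\varepsilon$. We may assume $N\ge G$. Put
$$a_u=\sqrt{\chi\log(Gu)},\qquad K_u=Nu^{d/2}e^{-a_u^2},\qquad n_u=\frac NG(Gu)^{1/30}.$$
Call $(y,\xi)$ *tame on $I$* if $y$ moves at most $a_u\sqrt u$ during $[s,s+u]$, and $\xi$ moves at most $a_u\sqrt u$ during $[0,u]$. Define
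$$\kappa_I(E)=\mu\big(\zeta\in I,\ \text{tame on }I,\ y(s+u)\in E\big).$$

**Lemma 6.** If $\kappa_I(B(x,a_u\sqrt u))<K_u$ for every $I\in\mathcal W(t)$, then $\operatorname{dep}_t(x)\le CG^{-c}$.

*Proof.* Consider the paths with $\zeta\in I$ and $y(t)=x$. By reversibility and (3), those that are not tame on $I$, or have $y(s+u)\notin B(x,a_u\sqrt u)$, have mass at most $C\rho e^{-ca_u^2}$. By the Markov property at time $s+u$ and (2), the others have mass at most $CK_u\ell^{-d}u^{-d/2}=C\rho e^{-a_u^2}$. Sum over dyadic $u$. ∎

**Lemma 7.** Let $I=[s,s+u)\in\mathcal W(t)$, and let $H\ge0$ be $\mathcal F_s$-measurable. Put $H'=\max(R,H-5a_u\sqrt u)$. Let $F(I,t,H)$ be the event that $\kappa_I(B(z,H))\ge K_u$, but fewer than $n_u$ informed particles lie in $B(z,H')$ at time $t$. Then
$$\mathbb P(F(I,t,H)\mid\mathcal F_s)\le2e^{-n_u/4}.$$

*Proof.* By Lemma 3(b), except with probability $e^{-K_u/8}$, the inequality $\kappa_I(B(z,H))\ge K_u$ implies that $B(z,H+3a_u\sqrt u)$ contains at least $K_u/2$ informed particles at time $s+u$.

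For each such particle, $B(z,H')$ contains a ball of radius $\min(\sqrt u,R)$ all of whose sites are within $10a_u\sqrt u$ of it. Given $\mathcal F_{s+u}$, the particles independently lie in $B(z,H')$ at time $t$. By (2), each does so with probability at least
$$p=c\,u^{-d/2}\min(\sqrt u,R)^d\,e^{-Ca_u^2}.$$

Since $u\le J$, we have $\min(\sqrt u,R)^d\ge u^{1/20}$. Fix $\chi$ with $(C+1)\chi\le1/100$. For large $G$,
$$K_up/4\ge cNu^{1/20}(Gu)^{-1/100}\ge n_u .$$
The number of arrivals thus has mean at least $2n_u$, and the Chernoff bound finishes the proof. ∎

## 6. Proof of Proposition 5(i)

Take $T,\Lambda,\delta$ from Lemma 4, with $T$ large in terms of $\varepsilon$. Then take $G$ large in terms of these constants. A *block* is an interval $[jT,(j+1)T]$. A *window* $[t_0,t_1]\subset[0,J]$ consists of $\nu=\lceil\sqrt R\rceil$ consecutive blocks. We show that in each window, outside a negligible event,
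$$\Delta_{t_1}\le\max\big(\Delta_{t_0}-(\sqrt2-7\varepsilon)\nu T,\ 2R\big).\tag{9}$$

**Step 1: variation.** An increase of $\Delta$ is at most the displacement of the previously nearest particle. Such displacements have bounded conditional exponential moments on the diffusive scale. So, outside a negligible event, the following sums over the window satisfy
$$\sum_t(\Delta_{t+1}-\Delta_t)^+\le C_0\nu T,\qquad \sum_{\rm blocks}(\Delta_{t+T}-\Delta_t)^+\le C_0\nu\sqrt T\le\varepsilon\nu T,\tag{10}$$
where $C_0$ does not depend on $T$. By following the source, we may also assume that $\Delta_t\le3J$ for all $t\le J$.

If $\Delta_t\le R$ at some integer time in the window, (10) gives (9). It also gives (9) if the total downward variation exceeds $(C_0+2)\nu T$. We may therefore suppose that, at integer times in the window,
$$\Delta_t>R,\qquad \sum_t|\Delta_{t+1}-\Delta_t|\le C\nu T.\tag{11}$$

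**Step 2: the front is rarely depleted.** Put $Q_u=\exp((Gu)^{1/60})$. Call $I=[s,s+u)$ *faulty* if $F(I,t,H)$ occurs for some $t$ with $I\in\mathcal W(t)$ and some integer $H\ge0$ with $|H-\Delta_s|\le Q_u$. Since $n_u\ge(Gu)^{1/30}$, Lemma 7 gives
$$\mathbb P(I\text{ is faulty}\mid\mathcal F_s)\le CuQ_ue^{-n_u/4}\le1/Q_u .$$

Call an integer $t$ in the window *exceptional* if $t<t_0+4\sqrt\nu$, or if some $I\in\mathcal W(t)$ is faulty or has $|\Delta_t-\Delta_s|>Q_u/2$. We count exceptional times scale by scale.

Suppose $u>\sqrt\nu$. Outside a negligible event, no interval of this length is faulty. Also $Q_u/2>3J$. These scales contribute nothing.

Suppose $u\le\sqrt\nu$. Only intervals starting in the window matter. Whether $I$ is faulty is $\mathcal F_{s+4u}$-measurable. Apply Azuma's inequality to each class of $s/u$ modulo 4. Except with probability $4\exp(-c\nu^{1/10}/T)$, the number of faulty intervals is at most $2\nu T/(uQ_u)+\nu^{4/5}/u$. Each affects at most $2u$ times.

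Moreover, by (11), the sum of $|\Delta_t-\Delta_s|$ over the pairs $(t,I)$ at this scale is at most $Cu\nu T$. So at most $Cu\nu T/Q_u$ times have $|\Delta_t-\Delta_s|>Q_u/2$.

The number of exceptional times is thus at most
$$4\sqrt\nu+1+\sum_{u\le\sqrt\nu}\Big(\frac{Cu\nu T}{Q_u}+2\nu^{4/5}\Big)\le\varepsilon\nu,$$
where the sum is over dyadic $u$, and $G$ and then $J$ are large.

Now let $t$ be non-exceptional and $I\in\mathcal W(t)$. Take $H=\lceil\Delta_t+2a_u\sqrt u\rceil$. Then $|H-\Delta_s|\le Q_u$. Also $H'<\Delta_t$, so $B(z,H')$ contains no informed particle at time $t$. Since $I$ is not faulty, we must have $\kappa_I(B(z,H))<K_u$. Lemma 6 now gives
$$\operatorname{dep}_t\le\delta\quad\text{on }B(z,\Delta_t+a_1).\tag{12}$$
We take $G$ large enough that also $a_1\ge2T+\Lambda$.

**Step 3: most blocks make progress.** Call a block $[t,t+T]$ *slow* if $\Delta_{t+T}>\Delta_t-(\sqrt2-\varepsilon)T$. For a slow block, $B(x_t,\Lambda)\subset B(z,\Delta_{t+T}+a_1)$. By (12), either $t+T$ is exceptional or the event in Lemma 4 occurs.

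By Azuma's inequality, outside a negligible event, the event in Lemma 4 occurs together with $\Delta_t\ge\Lambda$ in at most $2\varepsilon\nu$ blocks. So at most $3\varepsilon\nu$ blocks are slow. By (10),
$$\Delta_{t_0}-\Delta_{t_1}\ge(1-3\varepsilon)(\sqrt2-\varepsilon)\nu T-\varepsilon\nu T\ge(\sqrt2-7\varepsilon)\nu T.$$

This proves (9). Iterate it over consecutive windows. For intermediate times use the first bound in (10) and $\nu T=o(R)$. ∎

## 7. Proof of Proposition 5(ii)

Part (i) brings an informed particle near $b$. We let it inform a crowd, which then has a reasonable chance of meeting $b$. Put
$$\lambda=\mathbb EA_{R^2},\qquad M=\lceil N/R\rceil .$$
By Lemma 1 and subadditivity, $\lambda\to\infty$ as $\alpha\to0$, and $\lambda\le2R^2$.

**Step 1: paths that are easy to meet.** There are constants $C_1\ge5$ and $c_1>0$ such that, for each $z$, some set $\mathcal G$ of marked paths has the following properties.

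- From every starting point in $B(z,R)$, a marked S-walk belongs to $\mathcal G$ with probability at least $c$.
- If $(y,\xi)\in\mathcal G$, then up to time $3R^2$ the path $y$ stays in $B(z,C_1R/2)$ and $|\xi|\le C_1R/2$.
- If $(y,\xi)\in\mathcal G$, an I-walk from any point of $B(z,C_1R)$ meets $y$ by time $2R^2$ with probability at least $q=c_1\lambda/(NR^d)$.

To see this, work with lifts. Take an independent I-walk $\xi'$ from $0$. Let $U$ count the sites $x$ such that $x+\xi'(s)$ meets $y(R^2+s)$ for some $s\le R^2$. Then $\mathbb EU=\lambda/\rho$. Let $U'=U$ if both walks move at most $C_2R$ up to time $3R^2$, and let $U'=0$ otherwise.

By (3) and (4), $\mathbb EU'\ge\lambda/(2\rho)$ for a large constant $C_2$. By the Paley–Zygmund inequality, $\mathbb E(U'\mid y)\ge\lambda/(4\rho)$ with probability at least $1/32$. Such a path $y$ moves at most $C_2R$, and all sites counted by $U'$ are within $(2C_2+2)R$ of $z$. Put $C_1=2C_2+5$. By (2), an I-walk from $B(z,C_1R)$ is at any given one of these sites at time $R^2$ with probability at least $c(\ell R)^{-d}$. This gives the third property. The restriction on the independent mark costs a constant factor.

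**Step 2: depletion implies a crowd.** Say that $z$ is *crowded* at time $t$ if $B(z,C_1R)$ contains at least $M$ informed particles. Say that it is *depleted* if $w_t(B(z,R))>\rho|B(z,R)|/2$. For $M>1$ and an integer $t<J$, we claim that the following event is negligible:
$$z\text{ is depleted at time }t\text{ and is not crowded at time }t+1.\tag{13}$$

Apply Lemma 7 to each $I\in\mathcal W(t+1)$ with $H=2R+a_u\sqrt u$, so that $H'\le2R$. Since $N>R$, we have $n_u\ge N/G\ge\max(M,R/G)$. Hence the events $F(I,t+1,H)$ are negligible. If none occurs and $z$ is not crowded at time $t+1$, Lemma 6 gives $\operatorname{dep}_{t+1}\le CG^{-c}$ on $B(z,2R)$. By (5), $z$ is then not depleted at time $t$.

When $M=1$ we regard (13) as the empty event.

**Step 3: doubling.** Suppose that at time $t$ the site $z$ is not depleted, and select $K$ informed particles in $B(z,C_1R)$, where $1\le K<M$. Consider the marked paths with $\zeta\ge t$ and $y(t)\in B(z,R)$ whose continuation from time $t$ lies in $\mathcal G$. They have mass at least $cNR^d$. Let $f$ be the mass of those among them that meet a selected particle during $[t,t+2R^2]$.

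All expectations here are conditional on $\mathcal F_t$. Since $Kq\le1$,
$$\mathbb Ef\ge cNR^d\big(1-(1-q)^K\big)\ge cK\lambda.$$
Removing a selected particle $X_i$ changes $f$ by at most $A_{2R^2}(X_i)$. So $\mathbb Ef\le2K\lambda$, and the Efron–Stein inequality and Lemma 1 give $\operatorname{Var}f\le8K\lambda^2$.

The number of actual particles in this set of paths is conditionally Poisson($f$). It has mean at least $cK\lambda\ge4K$ and variance at most $10K\lambda^2$. At time $t+3R^2$ all these particles are informed and lie in $B(z,C_1R)$, whoever informed them. By Cantelli's inequality, there are at least $2K$ of them with probability at least $(1+C/K)^{-1}$.

Now $\prod_{i\ge0}(1+C2^{-i})^{-1}>0$, and (8) gives $3R^2\lceil\log_2M\rceil+1\le R^3$. Repeat the doubling until $z$ is crowded or depleted. We conclude that if $\Delta_{t_0}(z)\le4R$, then with conditional probability at least $c$ one of two things happens during $[t_0,t_0+R^3]$: either $z$ is crowded at some integer time, or (13) occurs.

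**Step 4: meeting $b$.** Suppose also that $|b(t_0)-z|\le1$, and let $t_*$ be the first crowded integer time in this interval, if there is one. The future of $b$ is independent of the process. So $b(t_*)\in B(z,R)$ with probability at least $cR^{-d/2}$. By Step 1, $b$ then meets one of the $M$ particles within time $2R^2$ with probability at least $c\min(1,Mq)\ge cR^{-d-1}$.

Thus, with conditional probability at least $R^{-3d}$, either $b$ is met or (13) occurs before time $t_0+2R^3$.

Take a 1-net of $B(o,2J)$ with $O(J^d)$ sites. Say that a *failure* occurs if $b$ moves more than $\varepsilon J$ by time $J$, or if, for some net site and integer time, (13) occurs or the inequality in (i) is violated. The event of a failure is negligible.

Make $\lceil\sqrt J\rceil$ successive attempts of duration $2R^3$, ending at time $J$. Their total duration is $o(J)$. At the start $t_0$ of an attempt, choose a net site $z$ within distance 1 of $b$. Unless a failure has already occurred, $\Delta_{t_0}(z)\le4R$. Hence the probability that $b$ is not met and no failure occurs is at most $(1-R^{-3d})^{\sqrt J}$, which is negligible. ∎

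## 8. Proofs of the theorems

### Theorem 2

The outer bound follows from Lemma 2 and the Borel–Cantelli lemma.

An added particle does not affect the process until it is informed. So, by the Mecke formula and Proposition 5(ii), the expected number of particles that start in $B(0,(\sqrt2-10\varepsilon)J)$ and are uninformed at time $J$ is at most $CNJ^d\exp(-J^c)$. The expected number of paths $y$ that start outside this ball and enter $B(0,(\sqrt2-11\varepsilon)(J+1))$ by time $J+1$ decays exponentially in $J$. Both bounds are summable in $J$, and $\varepsilon$ is arbitrary. ∎

Proposition 5(i), applied to a 1-net, also shows that every point of the inner ball is eventually within $o(t)$ of an informed particle. This gives the statement about the Kesten–Sidoravicius shape.

### Theorem 1(a)

With equal walks, the trajectories can be sampled independently of the rumor. Adding agents or increasing $r$ then only enlarges the informed set. We condition on $o$. Replacing $\rho$ by $(1\pm\varepsilon)\rho$ multiplies $v$ by $\sqrt{1\pm\varepsilon}+o(1)$. By (1) and Lemma 1, $L^2\asymp\beta m^2\ge c(\log k)^{C_*}$. In rescaled units $D\asymp L$. Also $N=k/L^d\le k$.

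*Lower bound.* With probability tending to one, the agents other than the source are contained in a Poisson population of density $(1+\varepsilon)\rho$. By Lemma 2, at time $(1-C\varepsilon)D/v$ all informed agents are within $(1-\varepsilon)D$ of $o$. At that time the other agents are independent and uniform, so with probability tending to one some agent is farther away.

*Upper bound.* Fix an agent $b$ other than the source. Except with probability $e^{-c\varepsilon^2k}$, the remaining $k-2$ agents contain a Poisson population of density $(1-\varepsilon)\rho$. In the units of that population, take $J=\lceil D/(\sqrt2-10\varepsilon)\rceil$. If $C_*$ is large, then (8) holds and $k\exp(-J^c)\to0$. Apply Proposition 5(ii), sum over $b$, and let $\varepsilon\to0$. ∎

### Theorem 1(b)

Here $r\to\infty$ and $m/r\asymp k^{1/d}$.

For the upper bound, fix $\varepsilon$ and decrease $r$ by a constant factor so that $\alpha\le\alpha_0(\varepsilon)$. Then $\ell\asymp r$ and $\tau\asymp r^2$. The preceding argument gives $T_B=O(L\tau)=O(mr)$.

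The lower bound is a lattice counterpart of the finite-speed results in [8, 17], and we give a direct proof. Constants may now depend on $\alpha_*$. Measure length by $\|\cdot\|$ in units of $r$, and time in units of $r^2$. Enlarge the population to a Poisson one of intensity $\alpha_1\in(\alpha_*,\alpha_c)$. Choose $h>0$ with $\alpha_1(1+3h)^d<\alpha_c$.

Cut time into slices $[j\eta,(j+1)\eta)$, rounding $\eta r^2$ to an integer in discrete time. Let $O_j(y)$ be the maximal displacement of the lift of $y$ in slice $j$. Let $\mathsf G_j$ be the graph joining particles that are within $1+2h$ at time $j\eta$.

Moving each particle to a uniform point of its lattice cell embeds $\mathsf G_j$ in a subcritical continuum percolation graph. Cluster sizes there have exponential tails [14, §10.1]. So there is $\theta>0$ such that the probability that a component of $\mathsf G_j$ meets two given balls, with centers $x,x'$ and radii $a,a'$, is at most
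$$C\exp\big(-2\theta\|x-x'\|+C(a+a')\big).\tag{14}$$
Enlarge $C$ so that (14) is at least 1 when $\|x-x'\|\le a+a'$.

Consider the sequence of distinct agents through which the rumor reaches an agent before time $J\eta$. The *holder* at time $j\eta$ is its last member informed strictly before that time, or the source if $j=0$. Within slice $j$, the sequence leads from one holder to the next. Call these holders *special*, together with the intermediate agents that have $O_j>h$.

Let $y,y'$ be consecutive special agents in slice $j$. Put $a=1+h+O_j(y)$ and $a'=1+h+O_j(y')$. Either $\|y(j\eta)-y'(j\eta)\|\le a+a'$, or the agents between them form a path in $\mathsf G_j$ joining the corresponding balls. These paths use disjoint sets of agents. So, after applying the Mecke formula to the special agents, the BK inequality for Poisson processes [2] bounds the probability of all these connections by the product of the bounds (14).

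The total displacement of the rumor is at most the sum of the distances $\|y(j\eta)-y'(j\eta)\|$, plus $O_j$ of the final holder in each slice $j$. Weight each sequence of special agents by the exponential of $\theta$ times this sum, and integrate over the special agents in reverse order. There are three kinds of factors.

- The position of each new special agent contributes at most $C\rho\sum_{x'}e^{-\theta\|x-x'\|}\le C$.
- Each holder contributes $\mathbb Ee^{CO_j}\le2$ per slice, if $\eta$ is small.
- Each other special agent contributes $\epsilon_\eta=\mathbb E(e^{CO_j};O_j>h)$. This is arbitrarily small for small $\eta$ and large $r$.

Each slice therefore contributes at most $2+4C\sum_{i\ge0}(C\epsilon_\eta)^i\le C'$. Hence
$$\mathbb E\sum_{y\text{ informed before }J\eta}e^{\theta\|y(J\eta)-o\|}\le(C')^J .$$
Take $J=\lfloor cm/r\rfloor$ with $c$ small. With probability tending to one, all these agents are within $m/(4r)$ of $o$, while some agent is farther away. In the original units, $T_B\ge J\eta r^2=\Omega(mr)$. ∎

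### Theorem 3

In this model each site other than $0$ holds a sleeping frog with probability $\rho$, and one frog is awake at $0$. Awake frogs perform simple random walks and wake the frogs they visit. By [1], the set of sites visited by time $t$, divided by $t$, converges almost surely to a deterministic compact convex set $\mathcal B_\rho$.

Use the units of Section 2 with $r=0$, $\sigma_S=0$ and $\sigma_I^2=1/d$, so that $v=v_\rho$. Now $W(t)$ is the expected range of simple random walk. It is asymptotic to $\pi t/\log t$ for $d=2$ and to $\gamma_dt$ for $d\ge3$ [5]. The rest of the proof of Lemma 1 is unchanged. So is the proof of Lemma 2, with a sum over distinct occupied sites in place of the Mecke formula. This gives the outer bound.

For the inner bound, fix a small $\varepsilon$ and orthogonal unit vectors $e,e'$. Put $e_\pm=(\sqrt2-\varepsilon)e\pm\varepsilon e'$, so that $|e_\pm|+\varepsilon/2<\sqrt2$. Consider the oriented lattice of points $z=T(ie_++je_-)$ with $i,j\ge0$. For large $T$, a BBM started anywhere in $B(z,\varepsilon T/2)$ has particles in both balls $B(z+Te_\pm,\varepsilon T/4)$ at time $T$, with probability as close to one as we wish.

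Explore this lattice generation by generation. A vertex $z$ is *reached* if it has been given an awake frog in $B(z,\varepsilon T/2)$ whose future steps are unexamined. From one such frog, run the tracking procedure of Lemma 4 for time $T$, in the following form.

In a separated slice, each calm tracked frog examines the previously unexamined sites that it visits during $[s+\eta^2,s+\eta-\eta^2]$, up to a limit of $1/\rho$ sites. The frogs found there are its children, and start their walks at the end of the slice. The exploration stops if it exceeds the bounds $j_0,\Lambda_0$. It *succeeds* if it delivers a frog to each of $z+Te_\pm$.

Each exploration examines at most $j_0T/(\eta\rho)$ sites, all within bounded distance of $z$. The number of previously examined sites near $z$, multiplied by $\rho$, takes the place of $w_s$. It is bounded independently of $\rho$. Since $N\to\infty$, (6) never occurs for small $\rho$.

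The proof of (7) therefore applies. The limit of $1/\rho$ sites loses expected mass at most $\mathbb EA_\eta^2\le C\eta^2$. The numbers of children are now binomial, within total variation $\rho$ of Poisson variables. So the coupling with the ideal process holds as before. Given all earlier explorations, each exploration succeeds with probability as close to one as we wish.

By comparison with oriented site percolation, every generation is reached with positive probability. In the true model each frog wakes no later than in the exploration, and follows the same path. So a site reached in generation $j$ is visited by time $jT$. It follows that, in rescaled units, $\mathcal B_\rho$ contains a point within $\varepsilon$ of $(\sqrt2-\varepsilon)e$. Apply this to a finite net of directions $e$, and use convexity. ∎
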